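\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\GG}{\mathscr G}
\newcommand{\RR}{\mathscr R}
\newcommand{\TT}{\mathscr T}
\newcommand{\Sc}{\mathscr S}
\newcommand{\UU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Parabolic geometries with higher-order fixed points]{Global Rigidity of Parabolic Geometries with Non-Isolated Higher-Order Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

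\begin{document}

\begin{abstract}
We extend Erickson's global rigidity theorems for isolated higher-order fixed points to all parabolic geometries with simple model group and to fixed points that are not isolated. The results cover every nontrivial automorphism with trivial derivative at a fixed point. They require no curvature assumptions, only a topological condition on a component of the fixed set. We also determine exactly which unipotent isotropies force a geometry to embed in its model. Finally, we show that the topological condition cannot be dropped: there is a closed, non-flat almost Lagrangian manifold with a flow of automorphisms fixing a point to first order.
\end{abstract}

\maketitle

\section{Introduction}

The Ferrand--Obata theorem, and its extension by Frances \cite{F07} to parabolic geometries of real rank one, show that the dynamics of automorphisms can determine a geometry completely. In higher rank, a natural hypothesis is the existence of an automorphism with a \emph{higher-order fixed point}, where the isotropy lies in the unipotent radical $P_+$ of the structure group~$P$. In many cases this is known to force flatness on an open set \cite{CM,FM,KT,MN,NO}. For closed metrizable projective structures, global conclusions were obtained in \cite{Ma,NO}.

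The closest earlier work is Erickson's paper \cite{E}. It shows that a unipotent isotropy which contracts an open subset of the model to a point, in a suitable sense, produces an open subset with trivial holonomy. It then deduces that an almost c-projective or almost quaternionic manifold with a higher-order fixed point embeds densely in its model, and that the same holds in CR geometry when the isotropy is non-null. In each case the fixed point is isolated. We ask what happens for other models, and for fixed points that are not isolated.

Throughout, $\g$ is a real simple Lie algebra, $(G,P)$ is an effective parabolic model, and $(\GG,\omega)$ is a smooth Cartan geometry of type $(G,P)$ over a connected manifold $M$. We assume neither regularity nor normality. For a unipotent element $a=\exp Z\neq1$ of $P$, choose an $\mathfrak{sl}_2$-triple $(Z,H,X)$ and let $\g(j)$ be the $j$-eigenspace of $\ad H$. The subalgebras
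\[\q_a=\bigoplus_{j\geq0}\g(j),\qquad \n_a=\bigoplus_{j>0}\g(j)\]
depend only on $a$. We call $a$ \emph{attracting} if $\n_a\subseteq\p$. The isotropy of a nontrivial automorphism $\alpha$ at a fixed point $x$ is attracting whenever $\alpha_{*x}=\mathrm{id}$. So is the isotropy at every higher-order fixed point in CR geometry (Lemma~\ref{criteria}).

Suppose that $\alpha$ has attracting isotropy $a$ at $x$. Let $N$ be the connected component of $x$ in the set of fixed points whose isotropy is attracting and $G$-conjugate to $a$. We will see that $N$ is a submanifold, and that it is a point exactly when $\q_a\subseteq\p$.

\begin{mainthm}\label{A}
Suppose that $\alpha\in\operatorname{Aut}(\GG,\omega)$ has attracting isotropy at $x$, and that $N$ is compact.
\begin{enumerate}
\item If $N$ and $G/P$ are simply connected, then $(\GG,\omega)$ embeds geometrically onto a dense open subset of the Klein geometry.
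\item If $\pi_1(N)$ is finite and $M$ is compact, then $(\GG,\omega)$ is flat, and its developing map $\widetilde M\to G/P$ is a covering.
\end{enumerate}
\end{mainthm}

Theorems A, B and C of \cite{E} are instances of part (1) in which $N$ is a point. For a null CR isotropy, which is excluded there, $N$ is a surface, and we get the dense embedding whenever this surface is a sphere. Our second result identifies all unipotent isotropies for which the embedding exists with no further hypothesis.

\begin{mainthm}\label{B}
For a unipotent element $a\neq1$ of $P$, the following are equivalent.
\begin{enumerate}
\item $\q_a\subseteq\p$ and $G/P$ is simply connected.
\item Every geometry admitting an automorphism with isotropy $a$ embeds onto a dense open subset of the Klein geometry.
\item Every flat geometry admitting an automorphism with isotropy $a$ embeds in the Klein geometry.
\end{enumerate}
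\end{mainthm}

One would most like to know that a closed parabolic geometry is flat as soon as a nontrivial automorphism has trivial derivative at a fixed point. The non-flat real projective examples of \cite{Sprawl} do not decide this, since they are not compact. We show that it is false, even for normal geometries.

\begin{mainthm}\label{C}
There is a closed connected $15$-manifold with a smooth, non-flat almost Lagrangian structure and a nontrivial flow of automorphisms $\varphi^t$ such that, at some point $x$, we have $\varphi^t(x)=x$ and $\varphi^t_{*x}=\mathrm{id}$ for all $t$.
\end{mainthm}

We do not know whether such examples exist in conformal or CR geometry. By Theorem~\ref{A}, their isotropy would have to be null.

Section~\ref{prelim} fixes notation, and Section~\ref{tools} collects three dynamical tools. In Section~\ref{attr} we study the basin of $N$ and its boundary. The three theorems are proved in Section~\ref{appl}.

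\section{Preliminaries}\label{prelim}

Our general reference is \cite{CS}. Paths are piecewise smooth, and $\star$ denotes concatenation.

\subsection{Model geometries}
We take $G$ to be an open subgroup of $\operatorname{Aut}(\g)$ and $P$ to be the normalizer of a proper parabolic subalgebra $\p$, with $F=G/P$ connected. Points of $F$ are identified with conjugates of $\p$, and $o$ is the base point. We write $\g=\g_{-d}\oplus\dots\oplus\g_d$ for a grading defining $\p$, and $\g_-$ for its negative part.

The Bruhat cells form a CW decomposition of $F$ and a basis of $H_*(F;\Z/2)$ \cite{DKV,W}. So if $F$ is simply connected, it has no cell of dimension one and, by Poincar\'e duality, none of codimension one.

If $a$ is unipotent, then $\Ad_{a^k}Y$ and $a^kha^{-k}$ are polynomial in $k$, for $Y\in\g$ and $h\in G$. We will repeatedly use that such a sequence is constant if it converges.

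\subsection{Development and antidevelopment}
An inner product on $\g$ gives Riemannian metrics on $G$ and $\GG$, through the Maurer--Cartan form $\omega_G$ and through $\omega$. The first is left-invariant and complete.

It is convenient to record a path and its development together, in the space
\[\RR=(G\times\GG)/P.\]
The kernel of $\omega_G-\omega$ descends to a \emph{horizontal} distribution on $\RR$, which projects isomorphically onto both $TF$ and $TM$. A path $[g(t),y(t)]$ is horizontal exactly when $\omega_G(\dot g)=\omega(\dot y)$. All lifts of paths to $\RR$ are understood to be horizontal.

The left action of $G$ makes $\RR\to M$ a principal bundle, on which the horizontal distribution is a connection. Paths in $M$ therefore always lift; this is development. Lifting a path in $F$ is antidevelopment. Such a lift is determined by any one of its points, but it need not exist. By the usual theory of ODEs, short paths lift from a given point. Moreover, if a path lifts from $\rho$, then paths that are piecewise $C^1$-close to it lift from points near $\rho$, with nearby endpoints. Horizontal sections over an open set $V\subseteq F$ are the same as geometric maps from the Klein geometry over $V$ to $\GG$.

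Let $\kappa\colon\GG\to\Lambda^2(\g/\p)^*\otimes\g$ be the curvature function. For $\rho=[g,y]$, we use $g$ to identify $T_{gP}F$ with $\g/\p$ and put $K_\rho=\Ad_g\circ\kappa_y$. This is the curvature of the horizontal distribution. Given $a\in G$ and an automorphism $\alpha$, the map
\[\Phi[g,y]=[ag,\alpha(y)]\]
preserves the horizontal distribution and satisfies
\begin{equation}\label{equiv}
K_{\Phi\rho}(a_*v,a_*v')=\Ad_aK_\rho(v,v'),\qquad \Phi(h\rho)=aha^{-1}\Phi(\rho)\quad(h\in G).
\end{equation}

We will also use the following result.

\begin{Theorem}[{\cite[Theorem 1.8]{F08}; see also \cite[Corollary 5.5]{E}}]\label{codim}
Let $V\subseteq F$ be an open set whose complement has Hausdorff codimension at least two. If the Klein geometry over $V$ embeds in $(\GG,\omega)$, then $(\GG,\omega)$ is isomorphic to the Klein geometry over an open set containing $V$.
\end{Theorem}

\section{Some dynamical tools}\label{tools}

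\subsection{Unipotent dynamics on the model}
Fix a unipotent element $a=\exp Z\neq1$ of $P$ and a triple $(Z,H,X)$, and write $\q=\q_a$ and $\n=\n_a$. Let $Q$, $L$ and $N^-$ be the connected subgroups with Lie algebras $\q$, $\g(0)$ and $\bigoplus_{j<0}\g(j)$. The centralizer $C$ of $a$ in $G$ has finitely many components and normalizes $\q$ and $\n$. Its identity component $C^0$ lies in $Q$. Set
\[A=\{\p'\in F\mid\n\subseteq\p'\},\qquad U=\{\p'\in F\mid\p'+\q=\g\}.\]
By the Bruhat decomposition, $U$ is the unique open $Q$-orbit, and it is dense.

The subalgebra $(\p'\cap\q)+\n$ is always parabolic. Hence $A$ consists of those $\p'$ that share a minimal parabolic subalgebra with $\q$. It follows that $A$ is the unique closed $Q$-orbit, that $L$ is transitive on it, and that each of its points contains $H$ and $Z$. In particular $a$ fixes $A$ pointwise. Note that $a$ is attracting exactly when $o\in A$, and that $\q\subseteq\p$ exactly when $A=\{o\}$. Since $a$ acts nontrivially, $A\neq F$, so $U$ and $A$ are disjoint.

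Let $h_t=\exp((\log t)H)$, and let $w\in G$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\mathrm{SL}_2\R$. For $k,t>0$, multiplication of $2\times2$ matrices gives
\begin{align}
\exp(\pm kZ)&=\exp(\pm X/k)\,h_k\,w^{\pm1}\exp(\pm X/k),\label{id1}\\
\exp(kZ)\exp(tX)&=\exp\bigl(\tfrac{t}{1+kt}X\bigr)\,h_{1+kt}\exp\bigl(\tfrac{k}{1+kt}Z\bigr).\label{id2}
\end{align}
The set $wU$ is the open orbit of $N^-L$, so it equals $N^-A$. For $n\in N^-$ and $z\in A$, we have $h_{1/u}nz=(h_{1/u}nh_u)z$. The maps $D_u=h_{1/u}$ of $N^-A$ therefore extend smoothly to $u=0$, with $D_0(nz)=z$. They form a deformation retraction onto $A$. The element $w^2$ acts on $\g(j)$ by $(-1)^j$, so it commutes with $D_u$ and fixes $A$ pointwise. Now \eqref{id1} gives the following.

\begin{Lemma}\label{model}
The map $r=D_0\circ w\colon U\to A$ is a surjective homotopy equivalence. As $k\to\pm\infty$, the maps $a^k$ converge to $r$ in the $C^1$ topology on compact subsets of $U$.
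\end{Lemma}

When $a$ is attracting, we put $\zeta(t)=\exp(tX)o$ for $t\in[0,1]$. For $t>0$ we have $\zeta(t)=\exp(Z/t)w^{-1}o\in U$. By \eqref{id2}, $\exp(kZ)\zeta(t)=\zeta(t/(1+kt))$. These curves have been used in this subject since \cite{NO}; see especially \cite{CM}.

\subsection{Thickness of the open orbit}
Let $\Pi_V$ denote orthogonal projection onto a subspace $V\subseteq\g$. The function $f(\p')=\det(\Pi_\q+\Pi_{\p'})$ is analytic and nonnegative on $F$, and it is positive exactly on $U$. Let $\hat U\subseteq G$ be the preimage of $U$.

\begin{Lemma}\label{thick}
For each $\ell>0$ there is an $\varepsilon>0$ with the following property. Every $g\in\hat U$ is joined, by a path in $\hat U$ of length less than $\ell$, to a point whose $\varepsilon$-ball in $G$ lies in $\hat U$.
\end{Lemma}

\begin{proof}
We have $G=QG_c$ for a maximal compact subgroup $G_c$. Since $Q$ acts by isometries preserving $\hat U$, we may assume that $g\in G_c$. Regard $f$ as a function on $G_c$. The \L ojasiewicz gradient inequality \cite{Lo} gives $c,\eta_0>0$ and $\beta\in(0,1)$ such that $|\nabla f|\geq cf^\beta$ wherever $f\leq\eta_0$. Along a unit speed gradient line in this region, $f^{1-\beta}$ increases at rate at least $c(1-\beta)$. For small $\eta>0$, the gradient line from $g$ thus reaches $\{f\geq\eta\}$ in length less than $\ell$. This set is a compact subset of $\hat U$, so it has positive distance from $G\setminus\hat U$.
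\end{proof}

\subsection{Cocompact domains for gradient-like flows}
Consider a flow $\psi^t$ on a compact manifold $Y$ whose fixed set has finitely many components. Suppose that some continuous function is constant on each component and strictly increasing along all other orbits. The backward and forward limit sets of a point $y$ then lie in single components $y^-$ and $y^+$. Order the components by the relation generated by $y^-\leq y^+$. The next lemma is standard in Conley theory \cite{Co}, and it is the real counterpart of the quotient construction of \cite{BBS}.

\begin{Lemma}\label{conley}
Let $\UU$ be an upward closed set of components. Then $Y_\UU=\{y\mid y^-\notin\UU,\ y^+\in\UU\}$ is open, and the flow on it is free, proper and cocompact. Any flow commuting with $\psi^t$ preserves $Y_\UU$.
\end{Lemma}

\begin{proof}
Every sequence of orbit segments has a subsequence converging to a chain of orbits joined through components of the fixed set. So if $y_n\to y$, then $y_n^-\leq y^-$ and $y^+\leq y_n^+$ for large $n$, which gives openness. If also $\psi^{t_n}y_n\to z$ with $t_n\to+\infty$, then $y^+\leq z^-$. This is impossible for $y,z\in Y_\UU$, so the action is proper, and hence free. A limit of orbits in $Y_\UU$ is a chain that starts outside $\UU$ and ends in $\UU$. One of its orbits lies in $Y_\UU$, which gives cocompactness. Finally, a commuting flow preserves each component of the fixed set.
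\end{proof}

\section{Attracting isotropies and their basins}\label{attr}

\subsection{Criteria for the isotropy}

\begin{Lemma}\label{criteria}
An element $a\neq1$ of $P$ that acts trivially on $\g/\p$ is unipotent and attracting. In the CR model, every $a\neq1$ in $P_+$ is attracting, with $A=\{o\}$ if $a$ is non-null and $A\cong\mathbb{CP}^1$ otherwise.
\end{Lemma}

\begin{proof}
In the first case, $a$ acts trivially on $\p_+\cong(\g/\p)^*$. Its Levi part then acts trivially on $\p_+$ and $\g_-$, which generate $\g$. So $a=\exp Z$, with $Z$ in the center $\g_d$ of $\p_+$. Choose the triple with $H\in\g_0$ and $X\in\g_{-d}$. Then $[X,\g_-]=0$, so $\ad H$ has no positive eigenvalue on $\g_-$. Since each $\g(j)$ is graded, $\n\subseteq\p$.

In the CR model, $o$ is a null line. If $a$ is non-null in the sense of \cite{E}, then $o$ is the image of the last nonzero power of the matrix $Z$, and $\q$ preserves this image. Otherwise $Z^2=0$, and the image of $Z$ is a totally isotropic complex plane containing $o$. Then $\q$ is the stabilizer of this plane, and $A$ is its projectivization.
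\end{proof}

In the complex and quaternionic projective models, a nonzero $Z\in\p_+$ has image $o$, so again $A=\{o\}$.

For the rest of this section, $\alpha$ is an automorphism with $\alpha(y_0)=y_0a$, where $a$ is attracting. Thus $\Phi$ fixes $\rho_0=[1,y_0]$.

\subsection{The fixed set}
The next lemma uses polynomial behavior along $\zeta$. This idea comes from \cite{MN}, where the conclusion is proved for flows on normal $|1|$-graded geometries.

\begin{Lemma}\label{kappa}
The curvature vanishes at every fixed point with attracting isotropy.
\end{Lemma}

\begin{proof}
It suffices to treat $y_0$. Let $[\exp(tX),y(t)]$ be the lift of $\zeta$ from $\rho_0$, for small $t\geq0$. By uniqueness of lifts, $\Phi^k$ takes its value at $t$ to its value at $t_k=t/(1+kt)$. So \eqref{id2} gives $\alpha^ky(t)=y(t_k)p_k$, where $p_k=h_{1+kt}\exp(kZ/(1+kt))$. For $v,v'\in\g/\p$, it follows that
\[\Ad_{a^k\exp(tX)}\kappa_{y(t)}(v,v')=\Ad_{\exp(t_kX)}\kappa_{y(t_k)}(\Ad_{p_k}v,\Ad_{p_k}v').\]
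Since $\n\subseteq\p$, the maps $\Ad_{h_s}$ converge on $\g/\p$, as $s\to\infty$, to the projection $\Pi$ onto the zero eigenspace of $H$. For $t>0$, the right side therefore converges as $k\to\infty$. The left side is polynomial in $k$, so it is constant, and
\[\Ad_{\exp(tX)}\kappa_{y(t)}(v,v')=\kappa_{y_0}\bigl(\Pi\Ad_{\exp(Z/t)}v,\ \Pi\Ad_{\exp(Z/t)}v'\bigr).\]
Now the right side is polynomial in $1/t$, while the left side converges as $t\to0$. Hence $\kappa_{y_0}(v,v')=\kappa_{y_0}(\Pi v,\Pi v')$.

The subspace $\mathfrak k=\{v\in\g\mid\kappa_{y_0}(v,\cdot)=0\}$ thus contains $\g(j)$ for every $j\neq0$. Let $\mathfrak u$ be the centralizer of $Z$ in $\n$. Conjugating the triple by $\exp\mathfrak u$ gives other triples containing $Z$, to which the same argument applies. Differentiating, we see that $\mathfrak k$ contains
\[\sum_{j>0}[\mathfrak u\cap\g(j),\g(-j)]\subseteq\g(0).\]
Let $c\in\g(0)$ be Killing-orthogonal to this sum. Then $[c,\mathfrak u]=0$. In particular $c$ commutes with $Z$ and $H$, and hence with $X$. The spaces $(\ad X)^i\mathfrak u$ span all nontrivial irreducible $\mathfrak{sl}_2$-submodules of $\g$, so $c$ commutes with every $\g(j)$, $j\neq0$. The subalgebra these generate is a nonzero ideal, so $c=0$. Therefore the sum is $\g(0)$, and $\mathfrak k=\g$.
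\end{proof}

Let $\TT\subseteq\RR$ be the set of fixed points of $\Phi$ lying over $A$. A point $[g,y]$ belongs to $\TT$ exactly when $\alpha$ has isotropy $g^{-1}ag$ at $y$ and this isotropy is attracting. So $N$ is a component of the image of $\TT$ in $M$.

\begin{Lemma}\label{leaves}
The image of $\TT$ in $M$ is a submanifold of dimension $\dim A$. Over it, $\TT$ is a principal $C$-bundle, on which the horizontal directions over $A$ form a flat connection. Each leaf of this connection maps to $A$ by a local diffeomorphism.
\end{Lemma}

\begin{proof}
Let $[g,y]\in\TT$ and $b=g^{-1}ag$. Identify the fiber of $\RR$ over $gP$ with $\GG$, and write $\exp_y(V)$ for the time-one flow of $\omega^{-1}(V)$ from $y$. On this fiber $\Phi$ is the map $y'\mapsto\alpha(y')b^{-1}$, which sends $\exp_y(V)$ to $\exp_y(\Ad_bV)$. Its fixed set is thus a submanifold of dimension $\dim C$.

Since $a$ fixes $A$ pointwise, $\Phi$ commutes with horizontal transport along paths in $A$. Hence $\TT$ is a submanifold of dimension $\dim A+\dim C$, tangent to the horizontal directions over $A$. These directions are integrable, because $K$ vanishes on $\TT$ by Lemma~\ref{kappa}.

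The group $C$ acts freely and properly on $\TT$, and by \eqref{equiv} its orbits are the fibers of $\TT\to M$. So $\TT/C\to M$ is an injective immersion. The conjugacy class of $a$ is locally closed in $G$, so conjugates $b_n\to g^{-1}ag$ can be written as $g_n^{-1}ag_n$ with $g_n\to g$. Applied to isotropies, this shows that the immersion is an embedding.
\end{proof}

A leaf $\Lambda$ covers a component of $\TT/C$, with deck group $\Gamma_\Lambda=\{h\in C\mid h\Lambda=\Lambda\}$. This is the holonomy group of that component. If $\Lambda$ is compact, then $\Gamma_\Lambda$ is finite and $\Lambda$ covers $A$.

Suppose that $N$ is compact with finite fundamental group. Its universal cover is then compact and covers $A$. So $\pi_1(A)$ is finite, and the leaf through $\rho_0$ is compact.

\subsection{The basin and its holonomy}
The next theorem says that the holonomy of the basin is contained in that of the fixed component. When $A$ is a point, it is the unipotent parabolic case of \cite[Theorem 4.4]{E}. Both the construction of antidevelopments and the use of $a^kha^{-k}$ are adapted from that paper.

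\begin{Theorem}\label{basin}
Let $\rho\in\TT$ lie over $o$, and suppose that its leaf $\Lambda$ is compact. Every path $\zeta|_{[0,t]}\star\delta$, with $t>0$ and $\delta$ in $U$, lifts from $\rho$. The set $B=B(\rho)$ of endpoints of these lifts has the following properties.
\begin{enumerate}
\item It is $\Phi$-invariant, and $\Phi^k\rho'$ converges to a point of $\Lambda$ for every $\rho'\in B$.
\item Its image in $M$ is open and flat, and $B$ is a connected horizontal immersed submanifold covering $U$.
\item If $h\in G$, and both $\rho'$ and $h\rho'$ lie in $B$, then $h\in\Gamma_\Lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The image of the given path under $a^k$ consists of a segment of length tending to zero, followed by $a^k\delta$. By Lemma~\ref{model}, the latter converges in $C^1$ to the path $r\circ\delta$ in $A$, which lifts from $\rho$ to $\Lambda$. So for large $k$ the whole image lifts from $\rho$. Applying $\Phi^{-k}$ gives the required lift, and its endpoint $\rho'$ satisfies $\Phi^k\rho'\to\rho_\infty\in\Lambda$.

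By \eqref{equiv} and Lemma~\ref{kappa},
\[\Ad_{a^k}K_{\rho'}(v,v')\longrightarrow K_{\rho_\infty}(r_*v,r_*v')=0,\]
so $K_{\rho'}=0$. Short paths in $M$ starting under $\rho'$ develop into $U$, so the image of $B$ is open. The horizontal distribution is integrable over this flat open set, and $B$ is a leaf of its restriction to $U$. All paths in $U$ lift to $B$, so $B\to U$ is a covering. This proves (2).

The flow $\exp(tZ)$ on $U$ lifts to $B$. Its time-one map agrees with $\Phi$ on the lift of $\zeta$, and hence on all of $B$ by uniqueness of lifts. This completes (1).

For (3), we have $\Phi^k(h\rho')=a^kha^{-k}\Phi^k\rho'$, and both orbits converge. So $a^kha^{-k}$ converges, whence $h\in C$. Then $h$ maps one point of $\Lambda$ to another, so $h\Lambda=\Lambda$.
\end{proof}

\subsection{Crossing the boundary of a basin}
In this subsection, $M$ is compact and $\pi_1(A)$ is finite. Let $\Sc$ be the set of points of $\TT$ over $o$ whose leaves are compact. Equivalently, these are the points of $\TT$ over $o$ from which every path in $A$ lifts. A \emph{basin} will mean a set $B(\rho)$ with $\rho\in\Sc$.

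Choose a compact set $\mathscr K\subseteq\GG$ projecting onto $M$, and $\ell>0$ such that the closed $\ell$-neighborhood $\mathscr K'$ of $\mathscr K$ is compact. Take $\varepsilon$ from Lemma~\ref{thick}. Lifting the path in that lemma, and then developing paths of length less than $\varepsilon$, gives the following for every basin $B$.
\begin{itemize}
\item[$(*)$] If $[g,y]\in B$ and $y\in\mathscr K$, then there is a point $[g',y']\in B$ with $y'\in\mathscr K'$ and $\operatorname{dist}(g,g')<\ell$, such that each $y''$ within $\varepsilon$ of $y'$ occurs in a point $[g'',y'']\in B$ with $\operatorname{dist}(g',g'')<\varepsilon$.
\end{itemize}

An \emph{approach} is a smooth path $c\colon[0,1]\to F$ with $c(s)\in U$ for $s>0$. The next lemma says that the boundary map of \cite{F08} is defined along every approach.

\begin{Lemma}\label{extend}
If $c$ is an approach, then every lift $\tilde c$ of $c|_{(0,1]}$ to a basin extends to $s=0$. If $c_t$ is a smooth family of approaches and $\tilde c_t$ is a continuous family of such lifts, then $t\mapsto\tilde c_t(0)$ is horizontal.
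\end{Lemma}

\begin{proof}
Write $\tilde c(s)=[g(s),y(s)]$, with $g$ smooth on $[0,1]$. Choose $s_n\to0$ and $p_n\in P$ with $y(s_n)p_n\in\mathscr K$. Apply $(*)$ to $[g(s_n)p_n,y(s_n)p_n]$ to obtain points $[g_n',y_n']$. After passing to a subsequence, all $y_n'$ are within $\varepsilon$ of $y_1'$. The basin then contains points $[g_n'',y_n']$ with $g_n''$ within $\varepsilon$ of $g_1'$.

By Theorem~\ref{basin}(3), $g_n'\in\Gamma_\Lambda g_n''$. Since $\Gamma_\Lambda$ is finite, $g_n'$ is bounded. Hence so are $g(s_n)p_n$ and $p_n$, and $y(s_n)$ has a convergent subsequence. The path $y$ has finite length, so it converges as $s\to0$.

For a family, write $\tilde c_t(s)=[g(t,s),y(t,s)]$ with $g$ smooth. For $s>0$, the $\omega$-derivatives of $y$ equal the $\omega_G$-derivatives of $g$. So $y(\cdot,s)$ and its $\omega$-velocity converge uniformly as $s\to0$, and the limit path is horizontal.
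\end{proof}

Let $\operatorname{Lim}(c)$ be the set of all points $\tilde c(0)$, as $\tilde c$ ranges over all lifts of $c$ to all basins.

\begin{Proposition}\label{cross}
The set $\operatorname{Lim}(c)$ depends only on $c(0)$.
\end{Proposition}

\begin{proof}
First suppose that $c(0)=o$. We will show that $\operatorname{Lim}(c)=\Sc$, by a counting argument.

Let $\tilde c$ be a lift to a basin. There $\Phi$ is the time-one map of the lifted flow $\exp(tZ)$. Lemma~\ref{extend}, applied to the family $\exp(tZ)c$, shows that $\Phi$ fixes $\tilde c(0)$. Every path in $A$ from $o$ has the form $l_to$, for a path $l_t$ in $L$ starting at $1$. The family $l_tc$ shows that this path lifts from $\tilde c(0)$. Thus $\operatorname{Lim}(c)\subseteq\Sc$.

Let $\gamma$ be a loop at $o$ that follows $\zeta$, then a path in $U$, and then $c$ backwards. Lifting $\gamma$ defines an injective map
\[T\colon\Sc\to\operatorname{Lim}(c)\subseteq\Sc.\]
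We must show that $T$ is onto $\Sc$. Given $\rho\in\Sc$ and a path $b_t$ in $C^0$ starting at $1$, let $\rho_t$ be the lift of $b_to$ from $\rho$, and put $\rho\cdot b=b_1^{-1}\rho_1\in\Sc$. Call $\rho$ and $\rho\cdot b$ equivalent. Reversal and concatenation of paths show that this is an equivalence relation.

The paths $b_t\gamma$ lie in $U$ except at their endpoints, so their interiors lift continuously to $B(\rho)$. Apply Lemma~\ref{extend} at both ends and translate by $b_1^{-1}$. This gives $T(\rho\cdot b)=T(\rho)\cdot b$. So $T$ maps each equivalence class onto an equivalence class. Since $T$ is injective, it suffices to show that there are finitely many classes.

Basins belonging to different components of $\TT/C$ have disjoint images in $M$, by Theorem~\ref{basin}(1). By $(*)$, the part of $\GG$ over each image contains an $\varepsilon$-ball centered in $\mathscr K'$. So $\Sc$ lies over finitely many components. Fix one, and a compact leaf $\Lambda$ above it. The points of $\Sc$ over this component have the form $b^{-1}\lambda$, where $b\in C$ and $\lambda\in\Lambda$ lies over $bo$. The pairs $(b,\lambda)$ form a finite cover of $C$, which has finitely many path components. Each of these maps into one equivalence class. Hence $\operatorname{Lim}(c)=\Sc$.

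Now let $z=c(0)$ be arbitrary. The closure of $Qz$ contains $A$, so $Qz$ meets the open set $N^-A=LN^-o$. Choose a path $q_t$ in $Q$ starting at $1$, with $q_1z\in N^-o$. Shortening $c$, which does not change $\operatorname{Lim}(c)$, we may assume that $q_1c$ lies in $N^-A$. Deform $c$ first through the approaches $q_tc$, and then through
\[s\mapsto D_{t+(1-t)s}(q_1c(s)),\qquad\text{with $t$ decreasing from $1$ to $0$}.\]
The result is an approach to $o$. The path traced by the points $s=0$ depends only on $z$ and $q_t$. By Lemma~\ref{extend}, $\operatorname{Lim}(c)$ is the image of $\Sc$ under horizontal transport backwards along this path.
\end{proof}

\section{Applications}\label{appl}

\subsection{Proof of Theorem \ref{A}}
In both parts, $\pi_1(A)$ is finite and the leaf $\Lambda$ through $\rho_0$ is compact. Let $B=B(\rho_0)$.

For (1), use the Bruhat cells of a minimal parabolic subalgebra contained in $\q$. The set $A$ is a connected subcomplex without $1$-cells, so it is simply connected. By Lemma~\ref{model}, so is $U$. Thus $B$ is a horizontal section over $U$, that is, a geometric map. Since $N$ is simply connected, $\Gamma_\Lambda$ is trivial, and this map is injective by Theorem~\ref{basin}(3). The complement of $U$ is a union of cells of codimension at least two, so Theorem~\ref{codim} applies.

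For (2), give $F$ an analytic Riemannian metric and fix $\rho\in B$. Consider a broken geodesic that starts under $\rho$ and has its break points in $U$. The analytic function $f$ has finitely many zeros along it, so it leaves $U$ at only finitely many times. At each such time, Lemma~\ref{extend} extends the incoming lift, and Proposition~\ref{cross} continues it into a basin. Hence the whole path lifts from $\rho$, and its lift lies in basins over $U$.

Any $m\in M$ lies under the endpoint of a horizontal path from $\rho$. Approximate the projection of this path to $F$ by broken geodesics with the same initial point and all vertices in $U$. Their lifts end in basins, over points converging to $m$. So the curvature vanishes at $m$, and the geometry is flat.

Pull the metric of $F$ back to $\widetilde M$ by the developing map determined by $\rho$. We have just seen that the geodesics from the base point exist for all time. By the Hopf--Rinow theorem, $\widetilde M$ is complete, so the developing map is a covering. \qed

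\medskip
Compactness of $M$ cannot replace the hypothesis on $\pi_1(N)$ for any of the non-isolated isotropies in Lemma~\ref{criteria}. The examples are Kleinian, like the Lorentzian ones in \cite{F05}.

\begin{Proposition}
If $a$ is as in Lemma~\ref{criteria} and $A\neq\{o\}$, then $a$ is the isotropy of an automorphism of a closed flat geometry whose developing map is not onto.
\end{Proposition}

\begin{proof}
In the first case of the lemma, $\g(0)\cap\g_-$ contains a nonzero element. It is nilpotent and commutes with $H$ and $X$. So it lies in a copy of $\mathfrak{sl}_2\R$ inside the reductive centralizer of the triple. In the null CR case, $Z$ determines a Hermitian form of signature $(1,1)$ on its image, and commutes with the corresponding $\mathfrak{su}(1,1)$. In either case, a copy of $\mathfrak{sl}_2\R$ commutes with $Z$ and is not contained in $\p$. It is spanned by hyperbolic elements, so it contains a hyperbolic $\xi\notin\p$.

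Embed $F$ in $\mathbb P(\Lambda^{\dim\p}\g)$. Let $\mu$ be the mean of the eigenvalues of $\xi$, weighted by the squared coordinates in an eigenbasis. It increases along nonconstant orbits of $\exp(t\xi)$. Apply Lemma~\ref{conley} to the set $\UU$ of fixed components on which $\mu>\mu(o)$. The component of $F_\UU/\langle\exp\xi\rangle$ containing the image of $o$ is the required manifold.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
If (1) holds, then $N$ is a point by Lemma~\ref{leaves}, and Theorem~\ref{A} gives (2). Clearly (2) implies (3).

Suppose that (1) fails. If $F$ is not simply connected, the flow $\exp(tZ)$ lifts to its universal cover. Every geometric map from this cover to $F$ is a translate of the projection, so none is injective.

Otherwise $A\neq\{o\}$ and $\dim F\geq2$. Choose $z\in U$ with $r(z)\neq o$. By Lemma~\ref{model}, $a$ has no periodic point in $U$, and in particular $o\notin U$. For a small closed ball $D\subset U$ about $z$, the sets $a^kD$, $k\in\Z$, are pairwise disjoint. They accumulate only on the compact set $r(D)\subseteq A\setminus\{o\}$. Let $\Delta$ be a closed disc of codimension one in the interior of $D$, and put
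\[V=F\setminus\Bigl(r(D)\cup\bigcup_{k\in\Z}a^k\partial\Delta\Bigr).\]
This is an $a$-invariant open set containing $o$. It is connected, since $V\cap U$ is connected and dense. Cut two copies of $V$ along the discs $a^k\Delta$ and glue them crosswise. The result is a connected double cover of $V$, to which $a$ lifts so as to fix both points over $o$. This geometry is flat, and its geometric maps to $F$ are two-to-one. So (3) fails. \qed

\subsection{Proof of Theorem \ref{C}}
We first build a closed flat manifold that contains the fixed point and, far away from it, a region on which the flow has first integrals with compact level sets. We then deform the geometry in that region.

\smallskip\noindent\emph{Step 1: a gradient-like flow.}
Let $G=\mathrm{PSp}_{10}\R$, and let $F$ be the $15$-dimensional manifold of Lagrangian subspaces of $\R^{10}$, with symplectic basis $e_1,\dots,e_5,f_1,\dots,f_5$. From now on, $L$ denotes a Lagrangian. Define $Z$ by $Ze_2=e_1$ and $Zf_1=-f_2$, with $Z$ zero on the other basis vectors. If $L\supseteq\langle e_1,f_2\rangle$, then $Z$ kills $L$ and has image in $L$. So $\exp(tZ)$ fixes $L$ with trivial derivative.

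Let $\xi_1$ and $\xi_2$ act on $e_1,\dots,e_5$ with eigenvalues
\[(4,4,-8,2,1)\qquad\text{and}\qquad(1,1,2,0,0),\]
and on the $f_i$ with the opposite eigenvalues. They commute with $Z$, and generate a group $T\cong\R^2$.

Each Pl\"ucker coordinate $p_I$ has a weight $\nu=(\nu_1,\nu_2)\in\Z^2$. The normalized squares $p_I(L)^2$ define a probability distribution on the weights, with mean $\mu(L)=(\mu_1,\mu_2)$. The derivative of $\mu_i$ along $\xi_j$ is $2\operatorname{Cov}(\nu_i,\nu_j)$.

At a fixed point of $\xi_1$, the value of $\mu_1$ is an odd integer. So $Y=\mu_1^{-1}(0)$ is a compact hypersurface transverse to $\xi_1$. It is the $\xi_1$-orbit space of the open set $\Omega_1$ of Lagrangians for which $\nu_1$ takes both signs. The flows of $\xi_2$ and $Z$ preserve $\Omega_1$, by Lemma~\ref{conley}, and so induce commuting flows on $Y$.

The first of these, $\psi^t$, is generated by $\xi_2-s\xi_1$, where $s=\operatorname{Cov}(\nu_1,\nu_2)/\operatorname{Var}(\nu_1)$. Along it, $\mu_2$ has derivative $2\operatorname{Var}(\nu_2-s\nu_1)$. This is positive unless $L$ is invariant under $\xi_2-s\xi_1$. In that case the weights of $L$ lie on a line, which determines $s$ and $\mu_2$. So the fixed set of $\psi^t$ is a real algebraic set, and $s$ and $\mu_2$ are constant on each of its finitely many components. Call a component \emph{top} if $\mu_2=4$, \emph{bottom} if $\mu_2=-4$, and \emph{intermediate} otherwise.

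\smallskip\noindent\emph{Step 2: the Maslov angle.}
Identify $\R^{10}$ with $\mathbb C^5$ by $f_j=ie_j$, and put $\vartheta(u\R^5)=\det(u)^2$ for $u\in\mathrm U(5)$. The map $\vartheta\colon F\to S^1$ induces an isomorphism on fundamental groups.

The charts $\{p_I\neq0\}$, where $I$ indexes a coordinate Lagrangian, are $T$-invariant and cover $F$. In each chart, $L$ is the graph of a symmetric matrix $S$, and $\vartheta=\pm\det(1+iS)/\det(1-iS)$. So $\vartheta$ has a bounded continuous argument there.

We claim that $\vartheta$ also has a continuous argument on each intermediate component. The eigenvalues of $\xi_2-s\xi_1$ on the $e_i$ are
\[(1-4s,\ 1-4s,\ 2+8s,\ -2s,\ -s).\]
An invariant Lagrangian $L$ is the sum of its intersections with the eigenspaces. There are four cases.
\begin{itemize}
\item If $s\notin\{0,\pm\frac14\}$, there is no zero eigenvalue. Then $L$ is the sum of its intersections with two complementary coordinate Lagrangians, and $\vartheta(L)=\pm1$.
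\item If $s=-\frac14$, then $L$ is the sum of a line in $\langle e_3,f_3\rangle$ and a $T$-invariant subspace, which contributes a factor $\pm1$ to $\vartheta$. Since $L\in Y$ is not $T$-invariant, the line is not a coordinate axis. So $\vartheta(L)\neq\pm1$.
\item If $s=\frac14$, then $L=L'\oplus L''$, with $L'\subseteq\langle e_1,e_2,f_1,f_2\rangle$. Here $L''$ is a coordinate subspace, constant on the component, whose $\xi_1$-weight $b$ is odd. Since $\mu_1=0$, the $f_1\wedge f_2$ coordinate of $L'$ is nonzero if $b>0$, and its $e_1\wedge e_2$ coordinate is nonzero if $b<0$. So the component lies in one chart.
\item If $s=0$, then $\mu_2=j+2k$ and $|\mu_1-4j+8k|\leq3$, for some $j\in\{0,\pm2\}$ and $k=\pm1$. Hence $j=2k$, and the component is not intermediate.
\end{itemize}
This proves the claim.

Let $F_m=\{(L,\theta)\in F\times\R/m\Z\mid\vartheta(L)=e^{2\pi i\theta}\}$, a connected $m$-fold cover of $F$. All our flows lift to it. Let $Y_m$ be the preimage of $Y$. There is a constant $R$, independent of $m$, such that $\theta$ varies by at most $R$ on the closure of each $T$-orbit and on each intermediate component in $Y_m$.

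\smallskip\noindent\emph{Step 3: a closed flat manifold.}
A generic Lagrangian containing $\langle e_1,f_2\rangle$ has nonzero coordinates of all eight weights $\pm(-8,2)\pm(2,0)\pm(1,0)$. These are not collinear, and $\nu_1$ takes both signs on them. Moving it by $\xi_1$ and lifting, we obtain a point $x\in Y_m$ that is not fixed by $\psi^t$, and at which $\exp(tZ)$ has trivial derivative.

Let $\UU$ consist of all top components in $Y_m$, together with all components that are $\geq x^+$. This set is upward closed. It contains neither $x^-$ nor any bottom component. The length of an increasing chain is at most the number of values of $\mu_2$ on the fixed set. So there is a constant $R'$, independent of $m$, such that
\begin{equation}\label{near}
\text{$\theta$ is within $R'$ of $\theta(x)$ on every member of $\UU$ that is not top.}
\end{equation}
Let $\Omega\subseteq F_m$ be the union of the $\xi_1$-orbits through $(Y_m)_\UU$. By Lemma~\ref{conley}, it is open and $Z$-invariant, and $T$ acts on it freely, properly and cocompactly. Hence $M=\Omega/\Z^2$ is a closed flat manifold. The flow of $Z$ descends to a nontrivial flow $\varphi^t$ on $M$, fixing the image of $x$ to first order.

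To see that $\Omega$ is connected, consider the coordinates of the eight coordinate Lagrangians containing $\langle e_1,e_2,e_3\rangle$ or $\langle f_1,f_2,f_3\rangle$. They form four pairs, with weights
\[\{(\sigma,4\tau),(3\sigma,4\tau)\},\qquad\sigma,\tau=\pm1.\]
Suppose that some coordinate in each pair is nonzero at $L$. Then $L$ and both of its $\xi_2$-limits lie in $\Omega_1$, and its $\psi^t$-orbit runs from bottom to top. So all lifts of $L$ lie in $\Omega$. The remaining Lagrangians lie in four intersections of two distinct irreducible Schubert divisors, which have codimension two. Thus $\Omega$ contains a connected dense subset of $F_m$.

\smallskip\noindent\emph{Step 4: first integrals.}
Let $F_+=\{\mu_2=4\}\subseteq F_m$. It lies over the Lagrangians containing $\langle e_1,e_2,e_3\rangle$, and $Z$ vanishes on it. Let $W\subseteq F_m$ be the open set on which some coordinate with $\nu_2=4$ is nonzero. The forward $\xi_2$-limit is a $T$-equivariant, $Z$-invariant submersion $\lambda\colon W\to F_+$. Note that $x\notin W$.

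The top components make up the closed surface $F_+\cap Y_m$, which is invariant under deck transformations. For large $m$, it contains an open disc $D$ on which $\theta$ is farther than $R+R'$ from $\theta(x)$. Put
\[E=\lambda^{-1}\bigl(\exp(\R\xi_1)D\bigr)\setminus F_+.\]
The $\psi^t$-orbit of a point of $E$ ends in $D$. It starts in a component that is not top, and by \eqref{near} this component is not in $\UU$. Therefore $E\subseteq\Omega$, and $\lambda$ induces a $\varphi^t$-invariant submersion $\bar\lambda\colon E/\Z^2\to D$.

This map is proper. Indeed, $\mu_2$ takes only the values $0,\pm2,\pm4$ at fixed points of $\xi_2$. So the compact set $\{\mu_2=3\}$ lies in $W$ and meets every $\xi_2$-orbit in $W\setminus F_+$. For compact $D'\subset D$, the compact set $\{\mu_2=3\}\cap\lambda^{-1}(D')$ therefore meets every $T$-orbit over $D'$.

Choose a compactly supported one-form on $D$ that is not closed. Its pullback by $\bar\lambda$ extends by zero to a smooth, $\varphi^t$-invariant one-form $\eta$ on $M$. This form annihilates the generator of $\varphi^t$, vanishes near $x$, and is not closed.

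\smallskip\noindent\emph{Step 5: the deformation.}
Let $(\GG,\omega)$ be the flat geometry on $M$, let $\tilde Z$ generate the flow on $\GG$, and put $z=\omega(\tilde Z)$. Locally $z(g)=\Ad_{g^{-1}}Z$, so $dz+[\omega,z]=0$. Define
\[\omega'=\omega+\eta\otimes z.\]
The endomorphism $\mathrm{id}+\eta\otimes\tilde Z$ is invertible because $\eta(\tilde Z)=0$. So $\omega'$ is a Cartan connection. It is invariant under the flow, and its curvature is $d\eta\otimes z$. It induces a $\varphi^t$-invariant almost Lagrangian structure on $M$, that is, a first-order structure modeled on the action of $\mathrm{GL}_5\R$ on $\g/\p\cong S^2\R^5$ \cite[Section 4.1]{CS}.

It remains to show that this structure is not flat. The torsions of two Cartan connections inducing it differ by a map $(u,v)\mapsto b(u)v-b(v)u$, where $b\colon S^2\R^5\to\mathfrak{gl}_5\R$ is linear. For $p,q\in\R^5$, such a map sends $(p^2,q^2)$ into $p\R^5+q\R^5$.

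The generator of $\varphi^t$ is nonzero on a dense set. So there is a point at which both $d\eta$ and the class $\bar z\in S^2\R^5$ of $z$ are nonzero. Squares span $S^2\R^5$, so $d\eta(p^2,q^2)\neq0$ for generic $p,q$. Also $\bar z\notin p\R^5+q\R^5$ for generic $p,q$, since a nonzero quadratic form does not vanish on a generic subspace of codimension two. Hence the torsion $d\eta\otimes\bar z$ of $\omega'$ is not of the above form. Every Cartan connection inducing the structure, including the normal one, has nonzero torsion at this point. \qed

\end{document}
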